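\documentclass[10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\PassOptionsToPackage{hyphens}{url}\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Simplicial cell decompositions of $\CP^n$ by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Datta and Spreer proved that the staircase subdivision $X^n$ of the $n$-th power of the two-triangle $2$-sphere descends to a simplicial cell decomposition $X^n/\Sym(n)$ of $\CP^n$. We give a short, self-contained proof. When the sphere is written as a square with glued sides, a point of $\CP^n$ is described by $n$ pairs of numbers in $[0,1]$. Sorting these $2n$ numbers gives a point of a simplex, and the way they are paired selects a facet. No theorem on products or quotients of complexes is needed. The same coordinates give the face numbers and the dual graph of $X^n/\Sym(n)$ in closed form.
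\end{abstract}

\section{Introduction}

Small explicit triangulations of the complex projective space $\CP^n$ are hard to find. At least $(n+1)^2$ vertices are necessary, by a result of Arnoux and Marin \cite{AM91}. K\"uhnel's $9$-vertex complex \cite{KB83} meets this bound for $n=2$, and Bagchi and Datta \cite{BD12} triangulated $\CP^3$ by means of the classical homeomorphism $(\Sph)^n/\Sym(n)\cong\CP^n$.

In \cite{DS}, Datta and Spreer treat all $n$ by working with simplicial cell complexes, an approach for which they also point to a sketch in \cite{MO}. They take the $2$-sphere made of two triangles and the staircase subdivision $X^n$ of its $n$-th power. Their main result \cite[Theorem 5.4 and Corollary 5.5]{DS} states that, for $n\geq2$, the poset $X^n/\Sym(n)$ is a simplicial cell decomposition of $\CP^n$, and that the simplicial complex $(X^n)'/\Sym(n)$ triangulates $\CP^n$. Their proof first checks that the staircase subdivisions of the product cells fit together and are permuted by $\Sym(n)$. It then shows that the action is \emph{good}, meaning that adjacent vertices lie in different orbits. Finally, it transfers goodness to the derived subdivision, where a quotient theorem from \cite{BD12} applies.

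A second route is available from classical results. The ordered triangulation of a product induces a CW structure on a symmetric product; see Liao \cite{L54} and the account by Kallel and Sjerve \cite[\S\,3]{KS09}. In the language of simplicial sets, this rests on Milnor's theorem that geometric realisation preserves products \cite{M57}. The cells of the quotient can then be shown to be embedded simplices by colouring the vertices, as in the work of Garsia and Stanton \cite{GS84} and Reiner \cite{R92} on quotients of balanced complexes. This route, too, needs one general result about products and another about quotients.

In this article we use neither. We write down the characteristic maps of the facets of $X^n$ in a single formula, \eqref{eq:phi} below. These maps are undone by sorting $2n$ numbers, and from this we read off that their images form a simplicial cell complex (Lemmas \ref{lem:cells} and \ref{lem:sort}). Sorting is insensitive to the order of the $n$ factors, so the same conclusion holds in $\CP^n$ (Theorem \ref{theo:main} and Corollary \ref{cor:derived}). Beyond the definitions, the proof of the theorem uses only compactness and the factorisation of complex polynomials.

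The ingredients have a history. Cutting a cube according to the order of its coordinates gives Freudenthal's triangulation \cite{F42}. Describing the points of a simplex by increasing sequences is the device by which Drinfeld \cite{D04}, and Besser and Grayson as cited there, explain Milnor's theorem. On vertices, our sorted list carries the same information as the coordinate sum used in \cite{DS} to prove goodness. What we add is the observation that all of $X^n$ is one Freudenthal cube with identifications on its boundary, and that the sorted list survives both these identifications and the group action.

We close with two consequences which are not needed for the main theorem and which we have not seen elsewhere: a formula for the $f$-vector of $X^n/\Sym(n)$ (Corollary \ref{cor:f}), and a description of its dual graph by oriented matchings (Proposition \ref{prop:gem}). In \cite{DS} these data are computed for $n\leq4$.

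\section{Preliminaries}\label{sec:prelim}

All complexes are finite, and cells are closed unless we call them open. A \emph{simplicial cell decomposition} of a space $Y$ is a regular CW structure on $Y$ in which the faces of each cell form the face poset of a simplex. The poset $K$ of its cells, including $\emptyset$, is a \emph{simplicial cell complex}, and we write $|K|\cong Y$. Maximal cells are \emph{facets}, and $f_j(K)$ is the number of $j$-cells. The chains of non-empty cells form the \emph{derived subdivision} $K'$, a simplicial complex which triangulates $Y$ (see \cite{B84}).

Suppose that a group $G$ acts on $Y$ by homeomorphisms permuting the cells. Then $K/G$ is the poset of orbits of cells, where $G\alpha\leq G\beta$ if $\alpha\subseteq g(\beta)$ for some $g\in G$. The simplicial complex $K'/G$ consists of the sets $\{G\alpha_0,\dots,G\alpha_k\}$ with $\{\alpha_0,\dots,\alpha_k\}\in K'$.

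We recall the definition of $X^n$ from \cite[\S\,4]{DS}. Let $\Sph$ consist of two triangles $U$ and $L$, both with vertices $x_1,x_2,x_3$, glued along their boundaries. A \emph{staircase} in a product $A_1\times\dots\times A_n$, where $A_k\in\{U,L\}$, is a sequence of vertices from $(x_1,\dots,x_1)$ to $(x_3,\dots,x_3)$ in which each step changes one entry from $x_1$ to $x_2$ or from $x_2$ to $x_3$. The cells of $X^n$ are the convex hulls of the staircases in all $2^n$ products, together with their faces, regarded as subsets of $(\Sph)^n$. The group $\Sym(n)$ acts on $(\Sph)^n$ by permuting the factors. We do not assume that $X^n$ is a cell decomposition or that it is invariant. Both facts are proved below.

\section{Recognising a simplicial cell decomposition}

In this section we put the definition into a convenient form. We write $F^\circ$ for the relative interior of a face $F$ of a simplex.

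\begin{lemma}\label{lem:cells}
Consider finitely many continuous maps from a simplex $\Delta$ to a Hausdorff space $Y$, whose images cover $Y$. Suppose that any two of them, $f$ and $g$, possibly equal, satisfy
\begin{equation}\tag{$*$}\label{eq:star}
f(t)=g(u)\ \Longrightarrow\ t=u,\text{ and $f=g$ on the smallest face containing $t$.}
\end{equation}
Then the images $f(F)$ of the faces $F$ of $\Delta$ are the cells of a simplicial cell decomposition of $Y$. The faces of $f(F)$ are the images under $f$ of the faces of $F$.
\end{lemma}

\begin{proof}
By \eqref{eq:star} each $f$ is injective, and hence an embedding, as $\Delta$ is compact. If $f(F^\circ)$ meets $g(E^\circ)$, then \eqref{eq:star} gives $F=E$ and $f|_F=g|_F$. So the distinct sets $f(F^\circ)$ partition $Y$ into finitely many open cells. The embedding $f|_F$ is a characteristic map for $f(F^\circ)$, and it carries $\partial F$ onto the union of the open cells $f(E^\circ)$ with $E\subsetneq F$. This is the required structure.
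\end{proof}

\section{The decomposition of $(\Sph)^n$}

In this section we describe $X^n$ in coordinates. Our model of the sphere is
\[
\Sph=[0,1]^2/\!\sim,\qquad\text{where }(a,b)\sim(b,a)\text{ if $a$ or $b$ belongs to }\{0,1\}.
\]
This is the two-triangle sphere. Indeed, the triangles $U=\{a\leq b\}$ and $L=\{a\geq b\}$ share the diagonal of the square, and $\sim$ glues their remaining sides. Writing $[a,b]$ for the class of $(a,b)$, we have $x_1=[0,0]$, $x_2=[0,1]=[1,0]$ and $x_3=[1,1]$.

From now on let $n\geq1$ and
\[
\Delta=\{t\in\mathbb{R}^{2n} : 0\leq t_1\leq\dots\leq t_{2n}\leq1\}.
\]
This is the simplex with the $2n+1$ vertices $(0,\dots,0,1,\dots,1)$. For $w\in\Sym(2n)$ define $\varphi_w:\Delta\to(\Sph)^n$ by
\begin{equation}\label{eq:phi}
\varphi_w(t)=\bigl([t_{w(1)},t_{w(2)}],\,[t_{w(3)},t_{w(4)}],\,\dots,\,[t_{w(2n-1)},t_{w(2n)}]\bigr).
\end{equation}

\begin{lemma}\label{lem:sort}
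The maps $\varphi_w$ satisfy \eqref{eq:star}, and their images cover $(\Sph)^n$.
\end{lemma}

\begin{proof}
The images cover because any $2n$ numbers can be sorted. Since $\sim$ only exchanges two numbers, a point of $(\Sph)^n$ determines the sorted list of its $2n$ coordinates. For the point $\varphi_v(t)$ this list is $t$. Hence $\varphi_v(t)=\varphi_w(u)$ implies $t=u$.

The equality $\varphi_v(t)=\varphi_w(t)$ consists of $n$ conditions $[t_i,t_j]=[t_k,t_l]$. Such a condition says that $(t_i,t_j)=(t_k,t_l)$, or that $(t_i,t_j)=(t_l,t_k)$ and one of $t_i,t_j$ is $0$ or $1$. Every equation of the form $t_p=t_q$, $t_p=0$ or $t_p=1$ defines a face of $\Delta$. So those equations which hold at $t$ hold on the smallest face containing $t$, and $\varphi_v=\varphi_w$ on that face.
\end{proof}

\begin{corollary}\label{cor:X}
The cells of $X^n$ are the sets $\varphi_w(F)$, where $F$ is a face of $\Delta$. They form a simplicial cell decomposition of $(\Sph)^n$ and are permuted by $\Sym(n)$.
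\end{corollary}

\begin{proof}
Viewed in the cube $[0,1]^{2n}$, a staircase raises the $2n$ coordinates from $0$ to $1$, one at a time. Every order occurs, since the choice of $A_k\in\{U,L\}$ only prescribes which coordinate of the $k$-th pair is raised first. So the convex hulls of the staircases are the images of $\Delta$ under the permutations of the $2n$ coordinates. This proves the first claim, and the second follows from Lemmas \ref{lem:cells} and \ref{lem:sort}. Finally, $\pi\in\Sym(n)$ just reorders the $n$ pairs in \eqref{eq:phi}, so $\pi\circ\varphi_w$ is again one of the maps \eqref{eq:phi}.
\end{proof}

\section{The decomposition of $\CP^n$}

In this section we pass to $\CP^n$ by the classical multiplication map. Regard $\CP^n$ as the space of non-zero complex forms of degree $n$ in two variables, up to scalars. Fix a homeomorphism of $\Sph$ with the space $\CP^1$ of linear forms, and let
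\[
\mu:(\Sph)^n\to\CP^n,\qquad(\ell_1,\dots,\ell_n)\mapsto\ell_1\cdots\ell_n .
\]
This map is continuous. Every form is a product of linear forms, uniquely up to order and scalars. So $\mu$ is onto and its fibres are the $\Sym(n)$-orbits. Put $\psi_w=\mu\circ\varphi_w$.

\begin{theorem}[Datta and Spreer]\label{theo:main}
For every $n\geq1$, the poset $T_n=X^n/\Sym(n)$ is a simplicial cell complex with $|T_n|\cong\CP^n$. Explicitly, it is the face poset of the decomposition of $\CP^n$ into the cells $\psi_w(F)$.
\end{theorem}

\begin{proof}
The images of the maps $\psi_w$ cover $\CP^n$. Suppose that $\psi_v(t)=\psi_w(u)$. Then $\varphi_v(t)=(\pi\circ\varphi_w)(u)$ for some $\pi\in\Sym(n)$, and $\pi\circ\varphi_w$ is one of the maps \eqref{eq:phi}. By Lemma \ref{lem:sort}, we have $t=u$, and $\varphi_v=\pi\circ\varphi_w$ on the smallest face containing $t$. Applying $\mu$ gives $\psi_v=\psi_w$ on that face. Thus Lemma \ref{lem:cells} applies, and the sets $\psi_w(F)$ form a simplicial cell decomposition of $\CP^n$.

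Its cells are the sets $\mu(\alpha)$ with $\alpha\in X^n$. A cell of $X^n$ which contains an interior point of $\alpha$ contains all of $\alpha$. Hence, for $\alpha,\beta\in X^n$,
\[
\mu(\alpha)\subseteq\mu(\beta)\iff\alpha\subseteq\bigcup_{\pi}\pi(\beta)\iff\alpha\subseteq\pi(\beta)\text{ for some }\pi\in\Sym(n).
\]
The last condition defines the order of $X^n/\Sym(n)$. So sending the orbit of $\alpha$ to $\mu(\alpha)$ is an isomorphism of posets.
\end{proof}

\begin{corollary}\label{cor:derived}
The simplicial complex $(X^n)'/\Sym(n)$ equals $(T_n)'$, and hence triangulates $\CP^n$.
\end{corollary}

\begin{proof}
Chains in $X^n$ map to chains in $T_n$. Conversely, by Lemma \ref{lem:cells}, a chain in $T_n$ is the image under one map $\psi_w$ of a chain of faces of $\Delta$. The image of the latter under $\varphi_w$ is a lift to $X^n$.
\end{proof}

This completes the proof of the main result. We now count the cells. An \emph{oriented matching} is a partition of $\{1,\dots,2n\}$ into $n$ ordered pairs, called \emph{arcs}. The map $\psi_w$ depends only on the oriented matching $M$ with arcs $(w(2k-1),w(2k))$, and we denote it also by $\psi_M$. Thus
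\[
\psi_M(t)=\prod_{(i,j)\in M}[t_i,t_j].
\]

\begin{corollary}\label{cor:f}
The facets of $T_n$ correspond bijectively to the oriented matchings. In particular, $T_n$ has $(2n)!/n!$ facets and $(T_n)'$ has $(2n)!\,(2n+1)!/n!$ facets. For $0\leq j\leq2n$,
\[
f_j(T_n)=\sum_{m=0}^{j}(-1)^{j-m}\binom{j}{m}\binom{m^2+2m+n+2}{n}.
\]
\end{corollary}

\begin{proof}
For $t\in\Delta^\circ$ the numbers $t_i$ are distinct and differ from $0$ and $1$, so the point $\psi_M(t)$ determines $M$. This gives the bijection. In $(T_n)'$ each facet is divided into $(2n+1)!$ simplices.

For $m\geq0$, consider the points $[a,b]\in\Sph$ for which $a$ and $b$ are multiples of $1/(m+1)$. There are $3+3m+2\binom m2=m^2+2m+3$ of them. We count the products of $n$ such points in two ways. On the one hand, they correspond to multisets of size $n$. On the other hand, they are the points $\psi_M(t)$ for which all $t_i$ are multiples of $1/(m+1)$. A point of a given open $j$-face of $\Delta$ is specified by the $j$ distinct values which its coordinates take strictly between $0$ and $1$, and these values are arbitrary. So each open $j$-cell contains $\binom mj$ of our products, and
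\[
\sum_{j\geq0}f_j(T_n)\binom mj=\binom{m^2+2m+n+2}{n}.
\]
Binomial inversion gives the formula.
\end{proof}

\begin{example}
The formula gives $f_0(T_n)=\binom{n+2}{2}$ for all $n$, and the $f$-vectors
\begin{align*}
f(T_2)&=(6,15,30,30,12),\\
f(T_3)&=(10,46,184,440,596,420,120),\\
f(T_4)&=(15,111,764,3345,8982,14700,14280,7560,1680).
\end{align*}
These agree with the values in \cite[Example 5.6]{DS}.
\end{example}

\section{Graph encoding}

In this section we give a rule for assembling $T_n$ without constructing $X^n$ first. Put $t_0=0$ and $t_{2n+1}=1$. For $0\leq i\leq2n$, let $R_i$ be the face $t_i=t_{i+1}$ of $\Delta$, and define an operation $\rho_i$ on oriented matchings as follows:
\begin{itemize}
\item $\rho_0$ reverses the arc containing $1$;
\item $\rho_i$ exchanges the labels $i$ and $i+1$, for $0<i<2n$;
\item $\rho_{2n}$ reverses the arc containing $2n$.
\end{itemize}
Each $\rho_i$ is an involution without fixed points. Joining $M$ to $\rho_i(M)$ by an edge of colour $i$ therefore gives a properly edge-coloured $(2n+1)$-regular multigraph. The next statement says that it encodes $T_n$ in the sense of \cite{FGG86}.

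\begin{proposition}\label{prop:gem}
Take one copy $\Delta_M$ of $\Delta$ for each oriented matching $M$. For all $M$ and $i$, glue $\Delta_M$ to $\Delta_{\rho_i(M)}$ by the identity map of $R_i$. The resulting complex is $T_n$.
\end{proposition}

\begin{proof}
We have $\psi_M=\psi_{\rho_i(M)}$ on $R_i$. So the maps $\psi_M$ induce a continuous surjection from the glued space to $\CP^n$, taking cells to cells. By compactness it is enough to prove injectivity. In view of \eqref{eq:star}, we must show that if $\psi_M(t)=\psi_N(t)$, then $N$ arises from $M$ by operations $\rho_i$ with $t\in R_i$.

Since $t$ is sorted, these operations generate every relabelling $\sigma$ with $t_{\sigma(j)}=t_j$ for all $j$. They also generate the reversal of the arc containing $j$ whenever $t_j=0$: exchange the labels $1$ and $j$, apply $\rho_0$, and exchange them again. The same holds for $t_j=1$, using $\rho_{2n}$.

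By unique factorisation, the arcs of $M$ and $N$ can be paired off so that corresponding arcs $(i,j)$ and $(k,l)$ satisfy $[t_i,t_j]=[t_k,t_l]$. After reversals of the above kind we have $(t_i,t_j)=(t_k,t_l)$ for all of them. A relabelling of the above kind then produces $N$.
\end{proof}

\begin{example}
For $n=2$, write $ij|kl$ for the matching with arcs $(i,j)$ and $(k,l)$. Number the twelve matchings from $0$ to $11$ in the order
\begin{gather*}
12|34,\quad 13|24,\quad 14|23,\quad 12|43,\quad 13|42,\quad 14|32,\\
41|23,\quad 31|24,\quad 21|34,\quad 21|43,\quad 31|42,\quad 41|32.
\end{gather*}
Then $\rho_0,\dots,\rho_4$ give exactly the five colour classes listed for $\CP^2$ in \cite[Appendix B.1]{DS}.
\end{example}

\end{document}
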